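\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tg}{t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Toppling numbers of graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the toppling game, Max and Min take turns adding chips to a connected graph $G$ until chip-firing no longer terminates. Max wants a long game and Min a short one. The length under optimal play is the \emph{toppling number} $\tg(G)$. If $G$ has $n$ vertices and $m$ edges, then $\tg(G)$ lies between $m$ and $2m$.

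We show that, over graphs with minimum degree $\delta\to\infty$ and maximum degree at most $\delta^{5/4}$, the limit points of $\tg(G)/m$ form an interval $[1,\kappa]$, where
$$1.1928\le\kappa<1.2744.$$
Hypercubes attain the lower end, and long chains of large cliques attain the upper end. In particular, the upper bound of Bonato, Kinnersley, and Pra{\l}at for complete graphs holds for all connected regular graphs of large degree. With no assumption on the degrees, we prove that $\tg(G)\le 3m/2+n$. The same argument shows that the Baker--Norine rank of any divisor $D$ on a connected simple graph satisfies $r(D)+1\le(\deg D+n)^2/(4m)+n/2$. Thus Max Noether's bound for plane curves, whose analogue was known for complete graphs, extends to all simple graphs up to a term linear in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Chip-firing on general graphs was introduced by Bj\"orner, Lov\'asz, and Shor~\cite{BLS}. It is closely related to the sandpile model of Bak, Tang, and Wiesenfeld~\cite{BTW}, and it underlies the Riemann--Roch theory for graphs of Baker and Norine~\cite{BN}; see the book~\cite{Klivans}. A basic question is how many chips a graph can absorb before the process runs forever. The answer depends on where the chips are put, and we study it when they are put there by two opponents.

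Let $G$ be a graph with $n$ vertices and $m$ edges, and write $d(v)$ for the degree of $v$. A \emph{configuration} $c$ assigns a nonnegative number $c(v)$ of chips to each vertex, and $|c|$ is their total. A vertex $v$ holding at least $d(v)$ chips may \emph{fire}, passing one chip along each incident edge. The configuration is \emph{stable} if no vertex can fire, and \emph{volatile} if firing can go on forever. By~\cite{BLS}, whether the process terminates does not depend on the order of the firings.

The \emph{toppling game} starts from the empty configuration. Max and Min alternately add one chip to a vertex, with Max going first, and they stop as soon as the configuration is volatile. Max tries to make the number of chips large, and Min tries to make it small. Under optimal play this number is the \emph{toppling number} $\tg(G)$. A \emph{round} consists of one turn of each player. Since firing does not affect volatility, we never fire during the game, and the current configuration simply records where chips have been played. The results of~\cite{BLS} give
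\begin{equation}\label{eq:trivial}
m\le\tg(G)\le 2m-n+1.
\end{equation}

Bonato, Kinnersley, and Pra{\l}at~\cite{BKP}, who credit the game to Puleo and its first study to Cranston and West, proved that
\begin{equation}\label{eq:BKP}
0.596400\,n^2<\tg(K_n)<0.637152\,n^2
\end{equation}
for large $n$. They also showed that the random graph $G(n,p)$ has asymptotically the same ratio $\tg(G)/m$ as $K_n$ when $pn\ge n^{2/\sqrt{\log n}}$. A related game is treated in~\cite{KP}. The proofs in~\cite{BKP} depend on the symmetry of $K_n$ and the expansion of $G(n,p)$, and for general graphs we know of no earlier improvement on~\eqref{eq:trivial}. This leaves open how much of the range from $1$ to $2$ the ratio can occupy when the degrees are large, and which graphs are best for each player. We address these questions here.

All graphs in this paper are finite, simple, and connected, and have at least two vertices. The minimum and maximum degrees are $\delta$ and $\Delta$. We write $a^+=\max\{a,0\}$ and $\{a\}=a-\floor a$. Logarithms are natural.

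\subsection{Main results}

Call a graph \emph{balanced} if $\Delta\le\delta^{5/4}$. Every regular graph is balanced, and the definition places no condition on the order or the expansion of the graph. The \emph{chain of cliques} $H_{k,q}$ consists of $k$ disjoint copies of $K_q$, in which consecutive copies are joined by one edge and these $k-1$ edges form a matching. Let $w=0.047478\ldots$ be the solution of $we^w=e^{-3}$, and put
$$
\kappa_0=1+\frac{(1+w)^2}{4}=1.27430\ldots.
$$

\begin{theorem}\label{main1}
There is a constant $\kappa$, with $1.1928\le\kappa\le\kappa_0$, for which the following hold.
\begin{itemize}
\item[(i)] Balanced graphs satisfy $\tg(G)\le(\kappa+o(1))|E(G)|$ as $\delta(G)\to\infty$.
\item[(ii)] $\tg(H_{k,q})=(\kappa+o(1))|E(H_{k,q})|$ as $\min\{k,q\}\to\infty$.
\item[(iii)] A real number $\gamma$ is the limit of $\tg(G)/|E(G)|$ along some sequence of balanced graphs with $\delta\to\infty$ if and only if $1\le\gamma\le\kappa$.
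\end{itemize}
\end{theorem}

The number $\kappa_0/2$ is a closed form for the constant behind the upper bound in~\eqref{eq:BKP}, which is defined in~\cite{BKP} by differential equations. We identify extremal graphs, but we do not determine the exact value of $\kappa$. The main step is to show that Min can convert a strategy on a chain of cliques into an equally good strategy on any balanced graph (Theorem~\ref{transfer}). For this we prove that the stabilizations of all non-volatile configurations are described, approximately, by a very small family of functions (Lemma~\ref{phases}).

Our second result needs no assumption on the degrees.

\begin{theorem}\label{main2}
Every graph with $n$ vertices and $m$ edges satisfies $\tg(G)\le\frac32m+n$.
\end{theorem}

Averaging this with~\eqref{eq:trivial} gives $\tg(G)\le\frac74m+\frac12$. It is essential that $G$ is simple. On two vertices joined by $m$ parallel edges, Max makes the game last at least $2m-2$ turns by always playing on the smaller pile.

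The estimate behind Theorem~\ref{main2} has a consequence that does not involve the game. A \emph{divisor} is a function $D\colon V(G)\to\Z$, and $\deg D$ is the sum of its values. Two divisors are \emph{equivalent} if one arises from the other by firings, with negative values allowed. The \emph{rank} $r(D)$ of~\cite{BN} is one less than the least degree of a divisor $E\ge0$ such that $D-E$ is equivalent to no nonnegative divisor.

\begin{theorem}\label{main3}
Every divisor $D$ on a graph with $n$ vertices and $m$ edges satisfies
$$
r(D)+1\le\frac{(\deg D+n)^2}{4m}+\frac n2 .
$$
\end{theorem}

For a divisor of degree $2\alpha m$, with $0<\alpha<1$ fixed and $m/n$ large, Clifford's theorem for graphs~\cite[Corollary~3.5]{BN} gives $r(D)\le\alpha m$. Theorem~\ref{main3} gives $r(D)\le\alpha^2m+O(n)$. This is best possible. Cools and Panizzut~\cite{CP} proved that the largest ranks on $K_n$ are those given by Max Noether's theorem for smooth plane curves of degree $n$. In particular, $K_n$ has a divisor of degree $jn$ and rank $j(j+3)/2$ for $1\le j\le n-3$. For these divisors $r(D)+1$ exceeds the first term of our bound, by about $n/8$ when $j$ is near $n/2$. Thus the main term and the order of the error term are both sharp. For recent work on the opposite problem, of finding divisors of large rank, see~\cite{Manjunath}.

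Finally, there are graphs of large degree on which Max has almost no influence.

\begin{theorem}\label{main4}
Let $G$ be a Cartesian product of $k$ regular graphs of the same degree, and let $G$ have $n$ vertices and $m$ edges. Then
$$
m\le\tg(G)\le\Bigl(1+\frac1{\sqrt k}\Bigr)m .
$$
Moreover, every divisor $D$ on $G$ satisfies $r(D)+1\le(\deg D+n-m)^++m/(2\sqrt k)$.
\end{theorem}

For example, the hypercube $Q_k$ has $\tg(Q_k)=(1+O(k^{-1/2}))k2^{k-1}$. The Riemann--Roch theorem of~\cite{BN} gives $r(D)+1\ge(\deg D+n-m)^+$ on every graph, so on these products the degree of a divisor determines its rank up to $o(m)$.

Theorems~\ref{main2}, \ref{main3}, and~\ref{main4} are proved in Section~\ref{general}. We study chains of cliques in Section~\ref{chains} and prove Theorem~\ref{main1} in Section~\ref{balanced}.

\section{General Graphs}\label{general}

We begin with a way to certify that a configuration is volatile. For $x\colon V(G)\to\R$, let
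$$
(Lx)(v)=\sum_{u\sim v}\bigl(x(v)-x(u)\bigr)\qquad\text{and}\qquad
\nu_x(v)=\sum_{u\sim v}\ceil{x(v)-x(u)}.
$$
Firing each vertex $v$ exactly $f(v)$ times turns $c$ into $c-Lf$. Since $G$ is connected, the image of $L$ consists of all real functions with sum zero. For any function $c$ on $V(G)$ that counts chips, even one with negative values, we write $|c|=\sum_vc(v)$.

Call $x$ \emph{generic} if $x(u)-x(v)\notin\Z$ for every edge $uv$. Each edge then contributes exactly $1$ to $|\nu_x|$, so $|\nu_x|=m$. Also, $\nu_{x+f}=\nu_x+Lf$ whenever $f$ is integer-valued. If $x$ is generic with values in $[0,1)$, then $\nu_x$ is the indegree sequence of an acyclic orientation. The next lemma is therefore a restatement of the criterion by acyclic orientations in~\cite{BLS} and~\cite{BN}.

\begin{lemma}\label{certificate}
A configuration $c$ is volatile if and only if $c\ge\nu_x$ for some generic $x$.
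\end{lemma}
\begin{proof}
Suppose that $c\ge\nu_x$. For integer-valued $f$ we have $c-Lf\ge\nu_{x-f}$. At a vertex $v$ maximizing $x-f$, every term of $\nu_{x-f}(v)$ is at least $1$. Thus no sequence of firings leads to a stable configuration, and $c$ is volatile.

Conversely, take an infinite firing sequence from $c$. Every neighbour of a vertex that fires infinitely often must do the same, so every vertex fires. Stop when each has fired at least once, at the configuration $c-Lf$. Choose $x\colon V(G)\to[0,1)$ to be a strictly decreasing function of the time of last firing. Then $\nu_x(v)$ counts the neighbours of $v$ that fired after the last firing of $v$, and each of them left a chip on $v$. Hence $c-Lf\ge\nu_x$, that is, $c\ge\nu_{x+f}$.
\end{proof}

In particular, adding chips preserves volatility. Following Kiss and T\'othm\'er\'esz~\cite{KT}, let $\dist(c)$ be the least number of chips that must be added to $c$ to make it volatile. By Lemma~\ref{certificate},
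$$
\dist(c)=\min_{x\text{ generic}}\ \sum_v\bigl(\nu_x(v)-c(v)\bigr)^+,
$$
and we take this as the definition for every integer-valued function $c$. Bounds on $\dist$ control both the game and the rank. The second connection is the duality of~\cite{BN}.

\begin{lemma}\label{uses}
\begin{itemize}
\item[(i)] If $\dist(c)\le z$ for all configurations with $m$ or $m+1$ chips, where $z\ge1/2$, then $\tg(G)\le m+2z$.
\item[(ii)] If $D$ is a divisor and $c(v)=D(v)+1$ for all $v$, then $r(D)+1\le\dist(c)+|c|-m$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $N$ be the odd number in $\{m,m+1\}$. Min plays arbitrarily during the first $N$ turns. If the game is not over, then it is her move, and she ends it within $2z-1$ further turns by placing the missing chips.

For (ii), let $x$ attain $\dist(c)$ and put $E=(c-\nu_x)^+$. Then $\deg E=\dist(c)+|c|-m$. For integer-valued $f$ we have $D-E-Lf\le\nu_{x-f}-1$, which is negative at a vertex minimizing $x-f$. So $D-E$ is equivalent to no nonnegative divisor.
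\end{proof}

To find a good $x$, we first spread the chips in proportion to the degrees by a real-valued firing, and then perturb this firing at random. We use the following observation.
\begin{equation}\label{eq:round}
\parbox{0.85\textwidth}{If $a\in\R$ and $U$ is uniform on $[0,1]$, then $\ceil{a-U}$ equals $\floor a+1$ with probability $\{a\}$ and $\floor a$ with probability $1-\{a\}$. In particular, its mean is $a$.}
\end{equation}
We also use Hoeffding's inequality~\cite{Hoeffding}: if $Z$ is a sum of independent random variables lying in intervals of lengths $l_1,l_2,\ldots$, then for $z\ge0$ each of the events $Z-\E Z\ge z$ and $Z-\E Z\le-z$ has probability at most $\exp(-2z^2/\sum_il_i^2)$.

\begin{lemma}\label{quadratic}
Every function $c\colon V(G)\to\Z$ satisfies
$$
\dist(c)\le\frac{(2m-|c|)^2}{4m}+\frac n2 .
$$
\end{lemma}
\begin{proof}
Let $\alpha=|c|/(2m)$, and choose a real function $X$ with $LX=c-\alpha d$. Let the values $y(v)$ be independent and uniform on $[0,1]$, and put $x=X+y$. Almost surely $x$ is generic.

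Fix $v$, write $d=d(v)$, and condition on $y(v)$. Since $G$ is simple, the $d$ terms of $\nu_x(v)$ are now independent. By~\eqref{eq:round}, each lies in an interval of length $1$, and their sum has mean $(LX)(v)+d\,y(v)$. Hence
$$
\nu_x(v)-c(v)=a+Z,\qquad a=d\,(y(v)-\alpha),
$$
where $Z$ has conditional mean zero and both of its tails are bounded by $e^{-2z^2/d}$. If $a\le0$, then $(a+Z)^+=(Z-|a|)^+$. If $a>0$, then $(a+Z)^+=a+Z+(-Z-a)^+$. In both cases
$$
\E\bigl[(a+Z)^+\mid y(v)\bigr]\le a^++\int_{|a|}^\infty e^{-2z^2/d}\,\mathrm dz .
$$
Now average over $y(v)$. Whatever the value of $\alpha$, we have $\E a^+\le d(1-\alpha)^2/2$. Since $a$ has density at most $1/d$, the integral has mean at most
$$
\frac1d\int_0^\infty 2z\,e^{-2z^2/d}\,\mathrm dz=\frac12 .
$$
Summing over $v$ gives $\E\sum_v(\nu_x(v)-c(v))^+\le m(1-\alpha)^2+n/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main2} and~\ref{main3}]
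By Lemma~\ref{quadratic}, we may take $z=m/4+n/2$ in Lemma~\ref{uses}(i). This proves Theorem~\ref{main2}. In Lemma~\ref{uses}(ii) we have $|c|=\deg D+n$, and Theorem~\ref{main3} follows from the identity $(2m-|c|)^2/(4m)+|c|-m=|c|^2/(4m)$.
\end{proof}

In a product we can perturb each coordinate separately, and the contributions of the coordinates then largely cancel.

\begin{proof}[Proof of Theorem~\ref{main4}]
Let the factors $F_1,\ldots,F_k$ be $b$-regular, so that $m=nbk/2$. Given $c\colon V(G)\to\Z$, define $\alpha$ and $X$ as in the proof of Lemma~\ref{quadratic}. For each $i$ and each $u\in V(F_i)$, let $y_i(u)$ be uniform on $[0,1]$, all independently. For $v=(v_1,\ldots,v_k)$ put $x(v)=X(v)+\sum_iy_i(v_i)$. Almost surely $x$ is generic.

Fix $v$ and write $\nu_x(v)=N_1+\cdots+N_k$, where $N_i$ collects the edges in direction $i$. As $N_i$ depends only on $y_i$, these variables are independent. Given $y_i(v_i)$, the $b$ terms of $N_i$ are independent. By~\eqref{eq:round}, the conditional mean of $N_i$ is a constant plus $b\,y_i(v_i)$. Each term has conditional variance $\theta(1-\theta)$, where $\theta$ is a translate of $y_i(v_i)$ modulo $1$. Therefore
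$$
\E\nu_x(v)=c(v)+\Bigl(\frac12-\alpha\Bigr)bk\qquad\text{and}\qquad
\Var\nu_x(v)=k\Bigl(\frac{b^2}{12}+\frac b6\Bigr)\le\frac{kb^2}4 .
$$
A random variable $Z$ of mean zero has $\E Z^+=\frac12\E|Z|\le\frac12\sqrt{\Var Z}$. Thus $\E(\nu_x(v)-c(v))^+\le(\frac12-\alpha)^+bk+b\sqrt k/4$, and summing over $v$ yields
$$
\dist(c)\le(m-|c|)^++\frac m{2\sqrt k}.
$$
Since $m\ge\sqrt k$, both upper bounds follow from Lemma~\ref{uses}. The lower bound is~\eqref{eq:trivial}.
\end{proof}

We close the section by showing that attaching a small graph along a bridge has little effect. This will supply the intermediate values in Theorem~\ref{main1}(iii).

\begin{lemma}\label{bridge}
Let $G'$ be obtained from disjoint graphs $G$ and $F$ by adding one edge between them. Then $\tg(G)\le\tg(G')\le\tg(G)+4|E(F)|+4$.
\end{lemma}
\begin{proof}
Let $u$ be the end of the new edge in $G$. Given a configuration $c'$ of $G'$ with $s$ chips on $F$, let $c$ be the configuration of $G$ obtained by moving these $s$ chips to $u$.

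Suppose that $c'\ge\nu_x$ on $G'$ with $x$ generic. The edges outside $G$ contribute a positive total, namely $|E(F)|+1$, to the values of $\nu_x$ on $V(F)\cup\{u\}$. Hence the restriction of $x$ to $G$ certifies that $c$ is volatile.

Suppose instead that $c\ge\nu_x$ on $G$ with $x$ generic. Extend $x$ to $F$ so that the Laplacian of the graph induced by $V(F)\cup\{u\}$, applied to $x$, equals $c'$ on $F$ and $-s$ at $u$. Perturb the values on $F$ slightly to make $x$ generic. If the perturbation is small enough, then each of the $2|E(F)|+2$ new terms of $\nu_x$ exceeds the corresponding unperturbed difference by at most $1$. Hence $\dist(c')\le2|E(F)|+2$.

Either player can follow an optimal strategy for $G$ while playing on $G'$, treating the opponent's moves in $F$ as moves at $u$. When Max does so, $c$ is not volatile before turn $\tg(G)$, and so neither is $c'$. When Min does so, $c$ is volatile by turn $\tg(G)$, and she finishes in $2|E(F)|+2$ further rounds.
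\end{proof}

\section{Chains of Cliques}\label{chains}

In this section we describe the volatile configurations of $H=H_{k,q}$, up to a small error, and bound $\tg(H)$. Let $V_1,\ldots,V_k$ be the vertex sets of the cliques. For a configuration $c$ and $j\in\Z$, define
$$
\psi_i(j)=\sum_{v\in V_i}\floor{\frac{c(v)+j}q}-j .
$$
This function has period $q$. Similar periodic encodings of configurations of a single clique appear in~\cite{CL,Levine}. The \emph{level} and the \emph{excess} of the $i$th clique are
$$
\ell_i=\min_j\psi_i(j)\qquad\text{and}\qquad e_i=\sum_{j=0}^{q-1}\bigl(\psi_i(j)-\ell_i\bigr).
$$
Since $\sum_{j=0}^{q-1}\floor{(a+j)/q}=a$ for every integer $a$, we have
\begin{equation}\label{eq:excess}
\sum_{v\in V_i}c(v)=\binom q2+q\ell_i+e_i .
\end{equation}
We also have
\begin{equation}\label{eq:step}
\psi_i(j+1)-\psi_i(j)=\bigl|\{v\in V_i:c(v)\equiv-j-1\pmod q\}\bigr|-1 .
\end{equation}

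The bridges allow a surplus in one clique to make up for a deficit in another, so volatility is governed by the \emph{total level} $\Lambda=\sum_i\ell_i$.

\begin{lemma}\label{levels}
Let $c$ be a configuration of $H$.
\begin{itemize}
\item[(i)] If $c$ is not volatile, then $\Lambda\le2k$.
\item[(ii)] If $c$ is volatile, then $\Lambda\ge-2k$, and every function $\sigma\colon V(H)\to\R$ that is constant on each clique satisfies
$$
\frac1{kq}\sum_v\Bigl\{\frac{c(v)}q+\sigma(v)\Bigr\}\le\frac{|c|}{kq^2}+\frac3q .
$$
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $c'=c-Lf$ be the stabilization of $c$, so that $0\le c'\le q-1$. Put $F_i=\sum_{v\in V_i}f(v)$. On $V_i$ we have $Lf=qf-F_i+\beta$, where $\beta$ is the contribution of the bridges. The function $\beta$ has sum zero on $V(H)$, and it is nonzero on at most two vertices of each clique. Hence
$$
\ell_i\le\psi_i(F_i)=\sum_{v\in V_i}\floor{\frac{c'(v)+\beta(v)}q}\le2+\frac1q\sum_{v\in V_i}\beta(v),
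$$
and we sum over $i$.

For (ii), let $c\ge\nu_x$ with $x$ generic. Write $\nu_x=\nu+\beta$, where $\beta$ is again the contribution of the bridges. Now $\beta$ has sum $k-1\ge0$. Put $f=\floor x$ and define $F_i$ as before. The fractional parts of $x$ are distinct on $V_i$, so on $V_i$ the function $\nu$ is a permutation of $0,1,\ldots,q-1$ plus $qf-F_i$. Thus it takes each residue modulo $q$ once, and its sum is $\binom q2$. By~\eqref{eq:step} and~\eqref{eq:excess}, the function $\psi_i$ computed from $\nu$ is identically zero. Since $c\ge\nu+\beta$, the levels of $c$ satisfy $\ell_i\ge\frac1q\sum_{v\in V_i}\beta(v)-2$, and so $\Lambda\ge-2k$.

Finally, for every integer $j$,
$$
\sum_{v\in V_i}\Bigl\{\frac{c(v)+j}q\Bigr\}=\frac1q\sum_{v\in V_i}c(v)-\psi_i(j)\le\frac1q\sum_{v\in V_i}c(v)-\ell_i .
$$
This gives the last assertion, with $2/q$ in place of $3/q$, when $q\sigma$ is integer-valued. Rounding a general $\sigma$ down to a multiple of $1/q$ changes each fractional part by less than $1/q$.
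\end{proof}

The next lemma says that a clique with a large excess is cheap to improve.

\begin{lemma}\label{raise}
For each $i$ there is an integer $g$ with $1\le g\le q$ and $e_i\le\binom{q-g+1}2$, such that adding $g$ suitable chips to $V_i$ raises $\ell_i$ by $1$ and lowers $e_i$ by $q-g$.
\end{lemma}
\begin{proof}
Let $g$ be the number of residues modulo $q$ at which $\psi_i$ attains its minimum. If $j$ is such a residue, then by~\eqref{eq:step} some $v\in V_i$ has $c(v)\equiv-j-1$. A chip on $v$ raises $\psi_i$ by $1$ at the residue $j$ and nowhere else. Distinct residues give distinct vertices, so $g$ chips raise the level by exactly $1$. The change in $e_i$ is given by~\eqref{eq:excess}.

By~\eqref{eq:step}, the function $\psi_i$ drops by at most $1$ in each step. Hence $\psi_i(j)-\ell_i$ is at most the number of steps from $j$ forward to the next minimum, and $e_i\le1+2+\cdots+(q-g)$.
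\end{proof}

Min's strategy is to apply Lemma~\ref{raise} repeatedly to a clique of largest excess. This adapts the triangle strategy of~\cite{BKP} to many cliques, and it leads to the same constant.

\begin{theorem}\label{chainbound}
Uniformly in $k\ge1$, we have $\tg(H_{k,q})\le\bigl(\kappa_0+O(1/q)\bigr)kq^2/2$.
\end{theorem}
\begin{proof}
We may assume that $q\ge2/w$. Min divides the game into \emph{phases}. At the start of a phase she selects a clique of largest excess, and she spends the next $g$ rounds placing the $g$ chips provided by Lemma~\ref{raise}. We track the quantities
$$
T=\frac{2|c|}{kq^2}\qquad\text{and}\qquad z=\frac2{kq^2}\sum_ie_i .
$$
By Lemma~\ref{raise}, we always have $0\le z\le1$. While the game is not over, \eqref{eq:excess} and Lemma~\ref{levels}(i) give
\begin{equation}\label{eq:alive}
T\le1+z+4/q .
\end{equation}
Initially $\Lambda=-k(q-1)$, and each complete phase raises $\Lambda$. Hence there are at most $k(q+1)$ phases before the last one.

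To compute the effect of a phase, we may add Min's chips first and Max's afterwards. A chip never lowers a level, so by~\eqref{eq:excess} it raises the total excess by at most $1$. Thus a phase raises $T$ by $4g/(kq^2)$ and raises $z$ by at most $2(2g-q)/(kq^2)$. The selected clique has excess at least $zq^2/2$, so $q-g+1\ge q\sqrt z$. Writing $u=2\sqrt z-1$, this reads
\begin{equation}\label{eq:g}
2g-q\le2-uq .
\end{equation}

Let $z_0=(1+w)^2/4=\kappa_0-1$, so that $z\ge z_0$ exactly when $u\ge w$. By~\eqref{eq:g}, a phase that starts with $z\ge z_0$ does not raise $z$. No phase raises $z$ by more than $2/q$. So if some phase starts with $z<z_0$, then the last phase starts with $z\le z_0+2/q$, and hence with $T\le\kappa_0+6/q$ by~\eqref{eq:alive}.

Suppose instead that every phase starts with $z\ge z_0$. On $[z_0,1]$ define
$$
\Phi(z)=\int_{z_0}^z\frac{2(1-\sqrt s)}{2\sqrt s-1}\,\mathrm ds .
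$$
This function is nonnegative, increasing, and concave, with $\Phi'(z)=(1-u)/u$. Since $-\log w=3+w$,
$$
\Phi(1)=\int_w^1\frac{1-u^2}{2u}\,\mathrm du=\frac{3+w}2-\frac{1-w^2}4=\kappa_0 .
$$
By concavity and~\eqref{eq:g}, each phase before the last raises $T+\Phi(z)$ by at most
$$
\frac2{kq^2}\Bigl(2g+\frac{1-u}u(2g-q)\Bigr)=\frac2{kq^2}\cdot\frac{2g-q+uq}u\le\frac4{wkq^2}.
$$
Initially $T+\Phi(z)\le\kappa_0$. So in this case too, the last phase starts with $T\le\kappa_0+O(1/q)$. The last phase adds at most $4/q$ to $T$.
\end{proof}

\section{Balanced Graphs}\label{balanced}

We now show that no balanced graph of large degree is asymptotically better for Max than a chain of cliques. Give each vertex of $G$ the weight $\pi(v)=d(v)/(2m)$, and write $\av f=\sum_v\pi(v)f(v)$ and $\|f\|^2=\av{f^2}$. In a balanced graph,
\begin{equation}\label{eq:weights}
\sum_v\pi(v)^2\le\max_v\pi(v)\le\delta^{1/4}/n .
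\end{equation}
Let $(Pf)(v)$ be the average of $f$ over the neighbours of $v$. If $c$ stabilizes to $c'=c-Lf$, then $c'/d=c/d-f+Pf$ takes values in $[0,1)$. Since $f$ is integer-valued and $|c|=|c'|$,
\begin{equation}\label{eq:stable}
c'/d=\{c/d+Pf\}\qquad\text{and}\qquad\frac{|c|}{2m}=\av{\{c/d+Pf\}}<1 .
\end{equation}
So Min can end the game by making the average in~\eqref{eq:stable} smaller than $|c|/(2m)$ for every function $Pf$ that might occur. We show first that, modulo $1$ and up to a small error, there are few such functions. We need a lower bound on the number of spanning trees.

\begin{theorem}[Kostochka~\cite{Kostochka}]\label{trees}
A connected simple graph with $n$ vertices and minimum degree $\delta\ge2$ has at least $\exp\bigl(-O(n\log^2\delta/\delta)\bigr)\prod_vd(v)$ spanning trees.
\end{theorem}

Let $\T_K=\{0,\frac1K,\ldots,\frac{K-1}K\}$, with addition modulo $1$. We control rounding errors with the inequality
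\begin{equation}\label{eq:frac}
\{a+\theta\}\le\{a\}+\theta\qquad\text{for }\theta\ge0 .
\end{equation}

\begin{lemma}\label{phases}
Fix a positive integer $K$, and let $G$ be a balanced graph with $\delta$ sufficiently large in terms of $K$. There is a family $\cS$ of at most $\exp(n\delta^{-1/3})$ functions from $V(G)$ to $\T_K$ such that every non-volatile configuration $c$ satisfies
$$
\frac{|c|}{2m}\le\max_{s\in\cS}\av{\{c/d+s\}}+\frac4K .
$$
\end{lemma}
\begin{proof}
Implicit constants in this proof may depend on $K$. Put $M=\delta^{5/8}$ and $\rho=1/(3K^2)$. Let $c$ stabilize to $c'=c-Lf$, and let $g=f-Pf=(c-c')/d$.

We first separate the large piles. Let $g_1(v)=\floor{c(v)/d(v)}$ if this is at least $M$, and let $g_1(v)=0$ otherwise. The values of $g_1$ sum to at most $2m/\delta\le n\delta^{1/4}$, so at most $n\delta^{-3/8}$ of them are nonzero. The number of possibilities for $g_1$ is therefore at most
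$$
\sum_{i\le n\delta^{-3/8}}\binom ni\binom{\floor{n\delta^{1/4}}}i=\exp\bigl(O(n\delta^{-3/8}\log\delta)\bigr).
$$
The remainder $g_2=g-g_1$ is the difference of the nonnegative functions $c/d-g_1$ and $c'/d$. Each has average at most $1$ and is bounded by $M+1$. Hence $\|g_2\|^2\le2(M+1)\le4M$.

The operator $P$ is self-adjoint with respect to $\pi$. Its eigenvalues $1=\lambda_1>\lambda_2\ge\cdots\ge\lambda_n\ge-1$ satisfy
\begin{equation}\label{eq:trace}
\sum_i\lambda_i^2=\sum_v\sum_{u\sim v}\frac1{d(u)d(v)}\le\frac n\delta .
\end{equation}
Let $\Gamma$ be the operator that equals $P(I-P)^{-1}$ on functions of average zero and vanishes on constants. Then
$$
Pf=\av f+\Gamma g_1+\Gamma g_2,
$$
and $\Gamma g_2$ lies in a fixed ellipsoid with semi-axes $a_i=2\sqrt M\,|\lambda_i|/(1-\lambda_i)$ for $i\ge2$. Let $J=\{i\ge2:a_i>\rho\}$. Each $i\in J$ has $|\lambda_i|>\rho/(4\sqrt M)$, so~\eqref{eq:trace} gives $|J|=O(n\delta^{-3/8})$.

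Project the ellipsoid onto the axes indexed by $J$, and take a maximal $\rho$-separated subset $\mathcal N$ of the projection. Every point of the original ellipsoid is within $2\rho$ of $\mathcal N$. The open balls of radius $\rho/2$ about the points of $\mathcal N$ are disjoint, and they lie in the projection dilated by $3/2$. Comparing volumes gives $|\mathcal N|\le\prod_{i\in J}(3a_i/\rho)$, and so
$$
\log|\mathcal N|\le|J|\log\frac{6\sqrt M}\rho+\sum_{i\ge2,\ \lambda_i>0}\log\frac1{1-\lambda_i}.
$$
By the matrix-tree theorem, the number of spanning trees of $G$ is $\frac1{2m}\prod_vd(v)\prod_{i\ge2}(1-\lambda_i)$. So Theorem~\ref{trees} gives $\sum_{i\ge2}\log\frac1{1-\lambda_i}\le O(n\log^2\delta/\delta)$. Discarding the terms with $\lambda_i<0$ raises this sum by at most $\sum_i|\lambda_i|$, which is at most $n/\sqrt\delta$ by~\eqref{eq:trace}. Thus $\log|\mathcal N|=O(n\delta^{-3/8}\log\delta)$.

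Consider all functions $z=j\rho+\Gamma g_1+y$, where $0\le j<3K^2$ is an integer, $g_1$ is as above, and $y\in\mathcal N$. For each of them, put into $\cS$ the function $s=(\floor{Kz}-1)/K$, reduced modulo $1$. For large $\delta$ we have $|\cS|\le\exp(n\delta^{-1/3})$. Given $c$, some $z$ and some integer $N$ satisfy $\|Pf-N-z\|\le3\rho=K^{-2}$. Then $|Pf-N-z|\le1/K$ outside a set of weight at most $K^{-2}$. Outside that set, $Pf-s$ is congruent modulo $1$ to a number in $[0,3/K]$. The lemma now follows from~\eqref{eq:stable} and~\eqref{eq:frac}.
\end{proof}

As in~\cite{BKP}, Min will be guided by an imagined game on a second graph, here $H=H_{k,q}$. Since $G$ need not resemble $H$, we cannot pair off their vertices. We match distributions instead. Min partitions $V(G)$ into boundedly many classes, and each class is represented by a group of cliques. She arranges that, within a class, $c/d$ modulo $1$ is nearly independent of every $s\in\cS$. When Max disturbs this, she refines the partition by an entropy argument of the kind used by Tao~\cite{Tao} for the regularity lemma. Her own moves are chosen at random, and $\cS$ is too small to correlate with them.

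We regard a function on $V(G)$ as a random variable by evaluating it at a vertex drawn from $\pi$. On $V(H)$ we use the uniform distribution, and again write $\av{\cdot}$ for the average. The \emph{distance} between two distributions is their total variation distance. It does not increase when the same transition probabilities are applied to both. We write $I(X;Y\mid Z)$ for conditional mutual information. We use the chain rule and the following form of Pinsker's inequality (see~\cite{CT}): if $I(X;Y\mid Z)\le2\eta^2$, then the joint distribution $p(x,y,z)$ is within distance $\eta$ of $p(x,z)p(y\mid z)$. Conditional distributions given events of probability zero are fixed arbitrarily.

\begin{theorem}\label{transfer}
For every $\eps>0$ there is $n_0$ such that, if $G$ is balanced with $m$ edges and $\min\{\delta,k,q\}\ge n_0$, then
$$
\frac{\tg(G)}{2m}\le\frac{\tg(H_{k,q})}{kq^2}+\eps .
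$$
\end{theorem}
\begin{proof}
Fix a large integer $R$, and put $K=R^2$ and $\eta=R^{-3}$. Define $N_R=1$ and $N_{j-1}=N_j\ceil{\eta^{-2}\log K}$ for $1\le j\le R$. In this proof, ``bounded'' means bounded in terms of $R$, and $o(1)$ refers to $\min\{\delta,k,q\}\to\infty$ with $R$ fixed. Constants in $O(\cdot)$ are absolute, provided that $n_0$ is large in terms of $R$. Let $\cS$ be given by Lemma~\ref{phases}.

The \emph{mass} of a set of chips is its size divided by $2m$ on $G$, and by $kq^2$ on $H$. Let $\tau=\tg(H)/(kq^2)$, so that $\tau\le1$ by~\eqref{eq:trivial}. We show that Min can end the game on $G$ with total mass at most $\tau+O(1/R)$.

The game on $G$ begins with $R$ \emph{stages} of $\ceil{\tau m/R}$ rounds each. At the end of every stage, Min \emph{orders} some chips on specified vertices. On each of her turns she plays an ordered chip that she has not yet played, if there is one, and otherwise she plays anywhere. Let $c_j$ consist of the chips that Max plays in the first $j$ stages, together with the first $j$ orders. Min also imagines a game on $H$, in which she follows an optimal strategy. If that game ends, it continues with arbitrary moves by Min. Let $\tilde c_j$ be its configuration once stage $j$ has been processed.

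Min maintains functions $\xi_j\colon V(G)\to\T_K$ and $\tilde\xi_j\colon V(H)\to\T_K$. She also maintains \emph{labels} $B_j$ on $V(G)$ and $\tilde B_j$ on $V(H)$. The labels take values in a common set of bounded size, and $\tilde B_j$ is constant on each clique. These functions have the following properties.
\begin{enumerate}
\item[(a)] Every value of $c_j/d-\xi_j$ and of $\tilde c_j/q-\tilde\xi_j$ is congruent modulo $1$ to a number in $[0,2j/K]$.
\item[(b)] The distributions of $(B_j,\xi_j)$ and $(\tilde B_j,\tilde\xi_j)$ are within distance $3j\eta$.
\item[(c)] $I(\xi_j;\mathbf s\mid B_j)\le2\eta^2$ for every tuple $\mathbf s$ of at most $N_j$ members of $\cS$.
\item[(d)] The distributions of $\tilde\xi_j$ on any two cliques with the same label are within distance $\eta$.
\end{enumerate}
For $j=0$, we take all four functions to be zero. Suppose that the properties hold for $j-1$, and drop the subscript $j-1$. Put $D=(3j-1)\eta$. At the end of stage $j$, Min proceeds in three steps.

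\smallskip\noindent\emph{Step 1: refining the labels on $G$.}
Suppose that Max played $A(v)$ chips on $v$ in this stage. Let $a(v)\in\T_K$ be $\floor{KA(v)/d(v)}/K$ reduced modulo $1$, and put $\xi'=\xi+a$. Note that $\av a\le\av{A/d}=\tau/(2R)+o(1)$.

Start with an empty tuple $S$. As long as some tuple $\mathbf s$ of at most $N_j$ members of $\cS$ has $I(\xi';\mathbf s\mid B,S)>\eta^2$, append it to $S$. The conditional entropy of $\xi'$ given $(B,S)$ is initially at most $\log K$, and it drops by more than $\eta^2$ each time. So the process stops, and $S$ then has at most $N_{j-1}$ members. Put $B'=(B,S)$. By (c) and the stopping rule,
\begin{equation}\label{eq:info}
I(\xi;S\mid B)\le2\eta^2\qquad\text{and}\qquad I(\xi';\mathbf s\mid B')\le\eta^2
\end{equation}
for every tuple $\mathbf s$ of at most $N_j$ members of $\cS$.

\smallskip\noindent\emph{Step 2: playing on $H$.}
Write $p$ and $\tilde p$ for distributions on $G$ and $H$, and write $\beta,\omega,r$ for values of $B,S,\xi$. For each $\beta$, assign values $\omega$ to the cliques with label $\beta$ in the proportions $p(\omega\mid\beta)$, rounded to whole numbers of cliques. This defines a function $\tilde S$, and we put $\tilde B'=(\tilde B,\tilde S)$. Consider the four distributions
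$$
p(\beta,\omega,r),\qquad p(\beta,r)\,p(\omega\mid\beta),\qquad\tilde p(\beta,r)\,p(\omega\mid\beta),\qquad\tilde p(\beta,\omega,r).
$$
The first two are within $\eta$, by~\eqref{eq:info} and Pinsker's inequality. The middle two are within $3(j-1)\eta$, by (b). The last two are within $\eta+o(1)$. Indeed, by (d) the conditional distributions $\tilde p(r\mid\beta,\omega)$ and $\tilde p(r\mid\beta)$ are within $\eta$, and the rounding affects a bounded number of the $k$ cliques. So the distributions of $(B',\xi)$ and $(\tilde B',\tilde\xi)$ are within $D+o(1)$.

Next choose $\tilde a\colon V(H)\to\T_K$ so that its conditional distribution given $(\tilde B',\tilde\xi)$ is that of $a$ given $(B',\xi)$, rounded to whole numbers of vertices. Then
\begin{equation}\label{eq:close}
\text{the distributions of $(B',\xi,a)$ and $(\tilde B',\tilde\xi,\tilde a)$ are within $D+o(1)$.}
\end{equation}
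Put $\tilde\xi'=\tilde\xi+\tilde a$. Min imagines that Max plays $\ceil{q\,\tilde a(v)}$ chips on each vertex $v$ of $H$. If these have mass less than $\tau/(2R)$, he also plays on one vertex the least multiple of $q$ chips that brings the mass to at least $\tau/(2R)$. By~\eqref{eq:close} we have $\av{\tilde a}\le\av a+D+o(1)$, so his chips have mass at most $\tau/(2R)+O(R^{-2})$.

Min answers these chips one at a time according to her strategy on $H$. Suppose that she puts $Y(v)$ chips on $v$. Let $\tilde b(v)\in\T_K$ be $\floor{KY(v)/q}/K$ reduced modulo $1$. She plays as many chips as Max does, so
\begin{equation}\label{eq:cost}
\langle\tilde b\rangle\le\tau/(2R)+O(R^{-2}).
\end{equation}
Put $\tilde\xi_j=\tilde\xi'+\tilde b$. Fix a partition of the set of all distributions on $\T_K$ into boundedly many parts of diameter at most $\eta$. On each clique, let $\tilde U$ name the part that contains the distribution of $\tilde\xi_j$ on that clique. Put $\tilde B_j=(\tilde B',\tilde U)$. Then (d) holds.

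\smallskip\noindent\emph{Step 3: copying the answer to $G$.}
Let $\mu$ be the conditional distribution of $(\tilde U,\tilde b)$ given $(\tilde B',\tilde\xi')$. Independently for each $v\in V(G)$, draw $(U(v),b(v))$ from $\mu(\,\cdot\mid B'(v),\xi'(v))$.

Fix a tuple $\mathbf s$ of at most $N_j$ members of $\cS$. The distribution of $(B',\xi',\mathbf s,U,b)$ depends on the outcome of the draw. Its expectation $p_{\mathbf s}$ is obtained from the distribution of $(B',\xi',\mathbf s)$ by applying $\mu$. Each of its boundedly many entries is a sum of independent indicators with weights $\pi(v)$. By~\eqref{eq:weights} and Hoeffding's inequality, an entry differs from its expectation by more than $\delta^{-1/30}$ with probability at most $2\exp(-2n\delta^{-19/60})$. There are at most $\exp(2N_jn\delta^{-1/3})$ tuples, and $19/60<1/3$. Hence there is an outcome in which the distribution of $(B',\xi',\mathbf s,U,b)$ is within $o(1)$ of $p_{\mathbf s}$ for all $\mathbf s$ simultaneously. Min selects such an outcome, and puts $B_j=(B',U)$ and $\xi_j=\xi'+b$.

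By~\eqref{eq:close}, the distributions of $(B',\xi',U,b)$ and $(\tilde B',\tilde\xi',\tilde U,\tilde b)$ are within $D+o(1)\le3j\eta$. This gives (b). Under $p_{\mathbf s}$, the pair $(U,b)$ is conditionally independent of $\mathbf s$ given $(B',\xi')$. So under $p_{\mathbf s}$, the chain rule and~\eqref{eq:info} give
$$
I(\xi'+b;\mathbf s\mid B',U)\le I(\xi',U,b;\mathbf s\mid B')=I(\xi';\mathbf s\mid B')\le\eta^2 .
$$
Conditional mutual information is uniformly continuous on the distributions over a set of bounded size, so (c) follows.

Min now orders $\ceil{d(v)b(v)}$ chips on each vertex $v$. If these have mass less than $\tau/(2R)$, she also orders on a fixed vertex $v_0$ the least multiple of $d(v_0)$ chips that brings the mass to at least $\tau/(2R)$. We have $\av b\le\langle\tilde b\rangle+3j\eta$, while $n/(2m)$ and $d(v_0)/(2m)$ are $o(1)$. So by~\eqref{eq:cost}, the order has mass at most $\tau/(2R)+O(R^{-2})$.

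On each graph we have rounded twice in this stage. As $\delta,q\ge K$, each rounding adds a number in $[0,1/K]$, modulo $1$, to the difference in (a). The extra multiples of $q$ and of $d(v_0)$ add nothing modulo $1$. Thus (a) holds, and stage $j$ is complete.

\smallskip\noindent\emph{Ending the game.}
Both $c_R$ and $\tilde c_R$ have mass between $\tau$ and $\tau+O(1/R)$. In particular, the imagined game has lasted at least $\tg(H)$ turns, so $\tilde c_R$ is volatile. Let $\sigma$ be any real function of the label. By (a), \eqref{eq:frac}, and Lemma~\ref{levels}(ii),
$$
\av{\{\tilde\xi_R+\sigma(\tilde B_R)\}}\le\av{\Bigl\{\frac{\tilde c_R}q+\sigma(\tilde B_R)-\frac{2R}K\Bigr\}}+\frac{2R}K\le\tau+O(1/R).
$$
By (b), we also have $\av{\{\xi_R+\sigma(B_R)\}}\le\tau+O(1/R)$ for every $\sigma$.

Let $s\in\cS$. By (c) and Pinsker's inequality, the distribution of $(B_R,\xi_R,s)$ is within $\eta$ of one in which $(B_R,\xi_R)$ has the same distribution and $s$ is conditionally independent of $\xi_R$ given $B_R$. Hence
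$$
\av{\{\xi_R+s\}}\le\eta+\sup_\sigma\av{\{\xi_R+\sigma(B_R)\}}\le\tau+O(1/R).
$$
Using (a) and~\eqref{eq:frac} once more, we obtain an absolute constant $C$ such that
$$
\max_{s\in\cS}\av{\{c_R/d+s\}}+\frac4K\le\tau+\frac CR .
$$
Min makes a last order on $v_0$, of the least multiple of $d(v_0)$ chips that takes the mass of $c_R$ above $\tau+C/R$. This order has mass $O(1/R)$, and it does not change $c_R/d$ modulo $1$. By Lemma~\ref{phases}, the resulting configuration is volatile. So the game on $G$ is over once all ordered chips have been played.

In each stage Min can play chips of mass at least $\tau/(2R)$, and each of the first $R$ orders exceeds this by $O(R^{-2})$. Therefore the ordered chips still unplayed after stage $R$, including the last order, have mass $O(1/R)$. The $R$ stages account for mass $\tau+o(1)$, so the game ends with total mass at most $\tau+O(1/R)$. Taking $R$ large in terms of $\eps$ finishes the proof.
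\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\kappa$ be the lower limit of $\tg(H_{k,q})/|E(H_{k,q})|$ as $\min\{k,q\}\to\infty$. Since $|E(H_{k,q})|=(1+O(1/q))kq^2/2$, Theorem~\ref{transfer} gives (i). The graphs $H_{k,q}$ are balanced for $q\ge5$, so (i) applies to them and gives (ii). Theorem~\ref{chainbound} shows that $\kappa\le\kappa_0$. Applying (i) to $K_n$ and using the lower bound in~\eqref{eq:BKP} shows that $\kappa\ge1.1928$.

By (i) and~\eqref{eq:trivial}, every limit in (iii) lies in $[1,\kappa]$. For the converse, let $G_{0,q}$ be the hypercube $Q_q$. For $k\ge1$, let $G_{k,q}$ be obtained by joining $Q_q$ to the first clique of $H_{k,q}$ with one edge, disjoint from the other bridges. All degrees lie between $q-1$ and $q+1$, so these graphs are balanced for large $q$. Put $\gamma_{k,q}=\tg(G_{k,q})/|E(G_{k,q})|$, and let $q\to\infty$.

Theorem~\ref{main4} gives $\gamma_{0,q}\to1$. Part (ii) and Lemma~\ref{bridge}, with $F=Q_q$, give $\gamma_{4^q,q}\to\kappa$. Lemma~\ref{bridge}, with $F=K_q$, gives $|\gamma_{k+1,q}-\gamma_{k,q}|=O(q2^{-q})$ uniformly in $k$. Hence for each $\gamma\in[1,\kappa]$ we can choose $k=k(q)$ so that $\gamma_{k,q}\to\gamma$.
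\end{proof}

The condition $\Delta\le\delta^{5/4}$ was used only to count the large piles in Lemma~\ref{phases} and to obtain~\eqref{eq:weights}. For arbitrary graphs with average degree tending to infinity, Theorems~\ref{main1} and~\ref{main2} show that the largest limit of $\tg(G)/m$ lies between $\kappa$ and $3/2$, and we do not know whether it equals $\kappa$. The value of $\kappa$ remains open, as does the question of whether a single clique already attains it.

\end{document}
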